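\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dih}{\mathbb{D}_\infty}
\newcommand{\af}{\alpha}
\newcommand{\sm}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}

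\begin{document}

\title[Partial crossed products and Boolean dynamical systems]{Partial crossed products by free groups as $C^*$-algebras of Boolean dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a simple partial crossed product of a second countable Stone space by a countable free group is isomorphic to the $C^*$-algebra of a generalized Boolean dynamical system, with no further assumption on the partial action. For semi-saturated partial actions, we also show that a purely infinite crossed product, simple or not, is such an algebra exactly when it is nuclear. As a consequence, we obtain the complete list of simple separable $C^*$-algebras of generalized Boolean dynamical systems.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebras that Cuntz and Krieger attached to topological Markov chains \cite{CK} have been generalized in many directions. One of them leads, through labeled graphs \cite{BP} and Boolean dynamical systems \cite{COP}, to the generalized Boolean dynamical systems of Carlsen and Kang \cite{CaK}. It is natural to ask how large the resulting class is. We say that a $C^*$-algebra has a \emph{Boolean model} if it is isomorphic to the $C^*$-algebra of a generalized Boolean dynamical system.

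De Castro and Kang \cite{CasK2} proved that every algebra with a Boolean model is a partial crossed product $C_0(X)\rtimes_\rho\F$ of a Stone space by a free group. Extending \cite[Theorem 7.10]{BCGW}, they proved the converse under three hypotheses: $\rho$ is semi-saturated, $\rho$ is orthogonal, and the generators have clopen ranges. Steinberg \cite{St}, with an argument due to de Castro, later identified the groupoids of such actions with Renault--Deaconu groupoids. That argument also disposes of the third hypothesis when $X$ is second countable. We know of no earlier general converse without the first two. From now on $X$ is second countable, $\F$ is countable and $\CA=C_0(X)\rtimes_\rho\F$.

Our first aim is to remove orthogonality for purely infinite algebras, whatever their ideal structure. We prove that \emph{if $\rho$ is semi-saturated and $\CA$ is purely infinite, then $\CA$ has a Boolean model if and only if it is nuclear}. An example shows that semi-saturation is needed here.

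Our second aim is to remove all three hypotheses for simple algebras. We prove that \emph{if $\rho$ is any partial action and $\CA$ is simple, then $\CA$ has a Boolean model if and only if it is nuclear and one of the following holds:}
\begin{itemize}
\item \emph{$X$ carries no nonzero invariant Radon measure;}
\item \emph{$K_0(\CA)$ is torsion-free and $K_1(\CA)$ is $0$ or $\Z$.}
\end{itemize}
For semi-saturated actions, the nuclear algebras that fail this test are exactly those that come from a certain class of free actions of the infinite dihedral group. We also obtain a structure theorem. A simple graph algebra is AF or purely infinite, and Jeong, Kang, Kim and Park \cite{JKKP} found a third kind among labeled graph algebras, namely crossed products of Cantor minimal systems. We show that, up to stable isomorphism, separable generalized Boolean dynamical systems produce no fourth kind.

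Our isomorphisms come from classification theorems, and we do not claim that they preserve $C_0(X)$. We also do not characterize the algebras that are neither simple nor purely infinite. In the simple case we need $\CZ$-stability, on which there has been much recent progress. Elek and Tim\'ar \cite{ET} obtain it for all minimal amenable principal ample groupoids on the Cantor set. Liu, Ma and Wu \cite{LMW} allow isotropy and prove comparison, as well as pure infiniteness in the absence of invariant measures; see also \cite{GHK}. We claim no priority for $\CZ$-stability. Since our groupoids may have both isotropy and invariant measures, we include a short direct proof.

Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:bases} we study free bases of groupoids and show that Boolean models pass to suitable hereditary subalgebras (Proposition \ref{prop:her}). Section \ref{sec:pi} treats purely infinite algebras (Theorem \ref{thm:pi}). Section \ref{sec:min} establishes the regularity needed in the simple case (Proposition \ref{prop:reg}). In Section \ref{sec:simple} we prove the criterion for simple algebras (Theorem \ref{thm:simple}) and the structure theorem (Corollary \ref{cor:list}). Section \ref{sec:dih} describes the semi-saturated exceptions (Theorem \ref{thm:dih}).

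\section{Preliminaries}\label{sec:prelim}

A \emph{Stone space} is a totally disconnected locally compact Hausdorff space. All groupoids are Hausdorff and \'etale, and their unit spaces are Stone spaces. Outside Theorem \ref{thm:dCK} and Remark \ref{rem:omega}, spaces and groupoids are second countable and groups are countable. We write $\N=\{0,1,\dots\}$, $\CR=\N\times\N$ for the pair groupoid, and $\K=C^*(\CR)$. Equivalence of projections is Murray--von Neumann equivalence.

\subsection{Partial actions and groupoids}

Let $\F$ be the free group on a set $\CL$ and let $\rho=(\{V_t\},\{\rho_t\})$ be a partial action of $\F$ on a Stone space $X$, with $\rho_t:V_{t^{-1}}\to V_t$; see \cite{Exel}. It is \emph{semi-saturated} if $\rho_{tu}=\rho_t\circ\rho_u$ whenever $|tu|=|t|+|u|$. It is \emph{orthogonal} if the sets $V_\af$, $\af\in\CL$, are pairwise disjoint. Its groupoid is
\[\F\ltimes_\rho X=\{(x,t,y):y\in V_{t^{-1}},\ x=\rho_t(y)\}.\]
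For $g=(x,t,y)$ we write $r(g)=x$, $c(g)=t$ and $s(g)=y$. The homomorphism $c$ is injective on each fibre of $r$. By \cite{A}, $C_0(X)\rtimes_\rho\F=C^*(\F\ltimes_\rho X)$.

For a groupoid $\CG$, nuclearity of either $C^*(\CG)$ or $C^*_r(\CG)$ is equivalent to amenability of $\CG$. In that case the two algebras coincide \cite{ADR} and satisfy the UCT \cite{Tu}. Our results therefore hold equally for reduced crossed products.

Let $\CG$ be amenable. If $W\subseteq\CG^{(0)}$ is open, then $C^*(\CG|_W)$ is the hereditary subalgebra generated by $C_0(W)$, and it is full when $W$ meets every orbit. The algebra $C^*(\CG)$ is simple if and only if $\CG$ is minimal and effective \cite{BCFS}. In that case each nonzero positive element $a$ satisfies $1_V\precsim a$ for some nonempty compact open $V\subseteq\CG^{(0)}$, where $\precsim$ is Cuntz subequivalence \cite{BCS}.

A \emph{Renault--Deaconu groupoid} is one isomorphic to
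\[\Gamma(Y,\sm)=\{(x,k-l,y):k,l\in\N,\ \sm^k(x)=\sm^l(y)\},\]
where $\sm$ is a local homeomorphism from an open subset of a Stone space $Y$ into $Y$. These groupoids are amenable \cite{Ren}.

\subsection{Generalized Boolean dynamical systems}

A generalized Boolean dynamical system $(\CB,\CL,\theta,\CI_\af)$ consists of a possibly non-unital Boolean algebra $\CB$ and, for each $\af\in\CL$, an endomorphism $\theta_\af$ of $\CB$ and an ideal $\CI_\af$ containing its image. Its $C^*$-algebra is defined in \cite{CaK}. We use it only through the following theorem.

\begin{thm}[{\cite[Sections 3--5]{CasK2}}]\label{thm:dCK}\
\begin{enumerate}
\item[(i)] $C^*(\CB,\CL,\theta,\CI_\af)\cong C^*(\Gamma(Y,\sm))$ for a Stone space $Y$ and a local homeomorphism $\sm$ whose domain is a disjoint union of clopen subsets of $Y$.
\item[(ii)] If $\rho$ is semi-saturated and orthogonal and $V_\af$ is clopen for all $\af\in\CL$, then $C_0(X)\rtimes_\rho\F$ has a Boolean model.
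\end{enumerate}
\end{thm}

\subsection{$K$-theory and graph algebras}

For an action of $\F$ on a $C^*$-algebra $\cD$, the Pimsner--Voiculescu sequence \cite{PV} contains the exact sequences
\begin{equation}\label{eq:PV}
K_i(\cD)\to K_i(\cD\rtimes_r\F)\to\textstyle\bigoplus_{\CL}K_{1-i}(\cD),\qquad i=0,1.
\end{equation}
For an open set $S\subseteq\CG$, put $\partial=r_*-s_*:C_c(S,\Z)\to C_c(\CG^{(0)},\Z)$, where $r_*$ and $s_*$ sum over fibres. The same formula makes sense with coefficients in $\Z/p$. A \emph{cycle} is an element of the kernel of $\partial$. If $\CG$ is the groupoid of a semi-saturated partial action with clopen domains and $S=c^{-1}(\CL)$, then
\begin{equation}\label{eq:K}
K_0(C^*_r(\CG))\cong\coker\partial,\qquad K_1(C^*_r(\CG))\cong\ker\partial,
\end{equation}
compatibly with restriction to clopen invariant sets. See \cite{McC}, or \cite[Theorem B and the end of Section 3]{St}.

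Our graphs are countable and row-finite and have no sinks. For such a graph $\Lambda$ we have $C^*(\Lambda)=C^*(\Gamma(\Lambda^\infty,\sm))$, where $\sm$ is the shift on infinite paths. Let $N$ be the endomorphism of $\Z\Lambda^0$ that sends a vertex to the sum of the endpoints of the edges it emits. Then $K_1(C^*(\Lambda))=\ker(N-1)$ and $K_0(C^*(\Lambda))=\coker(N-1)$, with the vertex projection $p_v$ corresponding to $v$. If $\Lambda$ is infinite and strongly connected, then $C^*(\Lambda)$ is a stable Kirchberg algebra. See \cite{Rae,Ro1}.

\begin{thm}\label{thm:graphs}
Every AF algebra \cite{Dr}, and every UCT Kirchberg algebra with free $K_1$ \cite{Sz}, is stably isomorphic to some $C^*(\Lambda)$. Every projection in $C^*(\Lambda)\otimes\K$ is equivalent to a finite direct sum of vertex projections \cite{AMP}.
\end{thm}

\subsection{Classification}

Pure infiniteness is meant in the sense of \cite{KR1}. It passes to quotients, hereditary subalgebras, extensions and stably isomorphic algebras, and it makes every nonzero projection properly infinite. Two full properly infinite projections with the same $K_0$-class are equivalent \cite[Proposition 4.1.4]{Ro1}.

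An action on a space is \emph{essentially free} if the points with trivial stabilizer are dense in every closed invariant subset. The next statement is a special case of results in \cite{Si} and \cite[Theorem 3.3]{RS}.

\begin{thm}\label{thm:ideals}
Let $\F$ act essentially freely on a Stone space $Z$, and let it act on $\cD$, where $\cD$ is $\mathbb C$ or a Kirchberg algebra. Then $U\mapsto(C_0(U)\otimes\cD)\rtimes_r\F$ is a bijection from the invariant open subsets of $Z$ to the ideals of $(C_0(Z)\otimes\cD)\rtimes_r\F$. If $\cD$ is a Kirchberg algebra, this crossed product is purely infinite.
\end{thm}

We use Kirchberg's classification theorem in the following form.

\begin{thm}\label{thm:Kir}
Let $\CA$ and $\CC$ be separable, nuclear and purely infinite. Assume that all their ideals are generated by projections and satisfy the UCT. Let $I\mapsto I'$ be an isomorphism between their ideal lattices. Let $\phi:\CA\to\CC$ be a $*$-homomorphism that maps each $I$ into $I'$ and induces isomorphisms $K_*(I)\to K_*(I')$. Then there is an isomorphism $\Psi:\CA\otimes\K\to\CC\otimes\K$ that maps each $I\otimes\K$ onto $I'\otimes\K$ and induces the same map $K_0(I)\to K_0(I')$ as $\phi$.
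\end{thm}

Indeed, both algebras are strongly purely infinite \cite{PR}, so their stabilizations absorb $\mathcal O_\infty$ \cite{KR2}. Let $P$ be their common primitive ideal space. By the UCT, each map $I\to I'$ is a $KK$-equivalence. Hence $\phi$ is invertible in $E$-theory over $P$ \cite{DM}, which here agrees with $KK$-theory over $P$ \cite{Ga1}. By Kirchberg's theorem, an invertible class lifts to an isomorphism over $P$ \cite{Ga2}.

\begin{thm}\label{thm:class}
Let $\CA$ be unital, simple, separable, nuclear and infinite-dimensional.
\begin{enumerate}
\item[(i)] \cite[Theorem 4.1]{HO} Suppose that for each $n\ge1$, finite $F\subseteq\CA$, $\ep>0$ and nonzero $a\in\CA_+$, there is a completely positive contractive order zero map $\varphi:M_n\to\CA$ with $1-\varphi(1)\precsim a$ and $\|[\varphi(z),u]\|<\ep$ for $u\in F$ and $\|z\|\le1$. Then $\CA$ is $\CZ$-stable.
\item[(ii)] \cite{Ro2} Let $\CA$ be $\CZ$-stable. If it has no tracial state, it is purely infinite. Otherwise it has stable rank one and weakly unperforated $K_0$, and it has real rank zero provided the image of $K_0(\CA)$ in $\operatorname{Aff}T(\CA)$ is dense.
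\item[(iii)] \cite[Corollary D]{CETWW} The $\CZ$-stable algebras of this kind that satisfy the UCT are classified by the Elliott invariant. In real rank zero this reduces to $(K_0,K_0^+,[1],K_1)$.
\end{enumerate}
\end{thm}

A \emph{Cantor minimal crossed product} is an algebra $C(Y)\rtimes\Z$ given by a minimal homeomorphism of the Cantor set. It falls under (iii), has real rank zero and has $K_1=\Z$. Every projection in its stabilization is equivalent to a finite direct sum of projections of $C(Y)$ \cite{Pu,HPS}. Every countable simple dimension group other than $\Z$, with any order unit, is the $K_0$-group of a Cantor minimal crossed product \cite{HPS} and of a simple unital AF algebra \cite{EHS}.

\section{Free bases and Renault--Deaconu groupoids}\label{sec:bases}

Here we express semi-saturation and orthogonality in terms of the groupoid alone. This will let us change both the acting group and the unit space.

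\begin{dfn}
An open subset $S$ of a groupoid $\CG$ is a \emph{free basis} if $\CG$ is the free groupoid on the graph with vertex set $\CG^{(0)}$ and edge set $S$. That is, each element is the product of exactly one reduced path in this graph. The basis is \emph{directed} if $r$ is injective on $S$.
\end{dfn}

We will use that a continuous bijective homomorphism of \'etale groupoids is an isomorphism if it is a homeomorphism on units. The next lemma and proposition are essentially de Castro's argument in \cite[Theorem 2.2]{St}; see also the last remark of \cite[Section 3]{St}.

\begin{lem}\label{lem:basis}\
\begin{enumerate}
\item[(i)] If $\rho$ is semi-saturated, then $c^{-1}(\CL)$ is a free basis of $\F\ltimes_\rho X$. It is directed if $\rho$ is orthogonal.
\item[(ii)] Every free basis $S$ of a groupoid $\CG$ arises in this way from a semi-saturated partial action of $\F_\infty$ with $V_t$ compact for all $t\ne1$. This action is orthogonal if $S$ is directed. In particular, \eqref{eq:K} holds for every free basis.
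\item[(iii)] A groupoid has a directed free basis if and only if it is a Renault--Deaconu groupoid.
\item[(iv)] If $\CH$ is a Renault--Deaconu groupoid, so is $\CH\times\CR$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $c^{-1}(\af)$ is a bisection, so $c$ sends reduced paths to reduced words. By semi-saturation, each $g$ factors along the reduced form of $c(g)$, and the factors are uniquely determined. The second claim holds because $r(c^{-1}(\af))=V_\af$.

(ii) Partition $S$ into compact open bisections $S_\af$, some possibly empty, indexed by the generators of $\F_\infty$. Sending $S_\af$ to $\af$ defines a locally constant homomorphism $c:\CG\to\F_\infty$ that takes reduced paths to reduced words. For $t\neq1$, the set $c^{-1}(t)$ is thus the product of the bisections $S_\af^{\pm1}$ spelled by $t$. These compact open bisections define the partial action, and $g\mapsto(r(g),c(g),s(g))$ is an isomorphism onto its groupoid.

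(iii) If $r$ is injective on the edges, the reduced paths are those of the form $e_1\cdots e_k(f_1\cdots f_l)^{-1}$, with $e_k\ne f_l$ when $k,l>0$. In $\Gamma(Y,\sm)$ take the edges $(y,1,\sm(y))$. An element $(x,n,y)$ is the product of exactly one reduced path, given by the least $k,l$ with $k-l=n$ and $\sm^k(x)=\sm^l(y)$. Conversely, let $S$ be a directed free basis of $\CG$ and put $\sm=s\circ(r|_S)^{-1}$. Then $e\mapsto(r(e),1,s(e))$ extends to an isomorphism $\CG\to\Gamma(\CG^{(0)},\sm)$.

(iv) If $S$ is a directed free basis of $\CH$, then one for $\CH\times\CR$ is
\[(S\times\{(0,0)\})\cup(\CH^{(0)}\times\{(n+1,n):n\in\N\}).\qedhere\]
\end{proof}

\begin{prop}\label{prop:RD}
A separable $C^*$-algebra has a Boolean model if and only if it is isomorphic to the $C^*$-algebra of a Renault--Deaconu groupoid. Such an algebra is nuclear.
\end{prop}

\begin{proof}
If the algebra in Theorem \ref{thm:dCK}(i) is separable, so is $C_0(Y)$, and $\Gamma(Y,\sm)$ is second countable. The converse follows from Lemma \ref{lem:basis}(ii),(iii) and Theorem \ref{thm:dCK}(ii).
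\end{proof}

\begin{remark}\label{rem:omega}
So the clopen hypothesis in Theorem \ref{thm:dCK}(ii) can be dropped when $X$ is second countable. It cannot be dropped in general. On $[0,\omega_1]\times\{0,1\}$, let a single generator send $(\xi,0)$ to $(\xi,1)$ for $\xi<\omega_1$. The crossed product is
\[\CA=\{f\in C([0,\omega_1],M_2):f(\omega_1)\text{ is diagonal}\}.\]
Suppose that $\CA\cong C^*(\Gamma(Y,\sm))$ as in Theorem \ref{thm:dCK}(i), and let $U$ be the domain of $\sm$. Since $\CA$ is unital, $Y$ is compact. Each orbit $O$ gives an irreducible representation on $\ell^2(O)$, so $|O|\le2$. A periodic point would give a quotient $M_k(C(\mathbb T))$, which is impossible because $\CA$ has real rank zero. Hence $\sm$ is injective and $\sm(U)\cap U=\emptyset$. The commutator ideal of $\CA$ is then $C_0(U,M_2)$, so $U\cong[0,\omega_1)$. This space is countably compact and not compact, so it is not a disjoint union of compact open sets, a contradiction.
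\end{remark}

The next lemma is a topological form of the Nielsen--Schreier argument.

\begin{lem}\label{lem:contract}
Let $S$ be a free basis of $\CG$ and let $W\subseteq X=\CG^{(0)}$ be clopen. Then $\CG|_W$ has a free basis that contains $S\cap\CG|_W$ and is directed if $S$ is.
\end{lem}

\begin{proof}
After passing to the saturation of $W$, we may assume that $W$ meets every orbit. Cover $S\cup S^{-1}$ by compact open bisections contained in it, and list them as $B_1,B_2,\dots$, each infinitely often. Put $X_0=W$ and $X_k=X_{k-1}\cup s(X_{k-1}B_k)$. These sets are clopen and their union is $X$. For $x\in X_k\setminus X_{k-1}$, let $\lambda(x)$ be the element of $B_k$ with source $x$. Its range lies in $X_{k-1}$. Define $\pi(x)=x$ on $W$ and, inductively,
\[\pi(x)=\pi(r(\lambda(x)))\,\lambda(x).\]
Then $\pi$ is a continuous section of $s$, and $p=r\circ\pi:X\to W$ is a local homeomorphism.

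Let $T$ be the set of $e\in S$ such that $e$ or $e^{-1}$ is a value of $\lambda$. Since $\lambda$ is a continuous section of $s$ over the clopen set $X\setminus W$, the set $T$ is clopen in $S$. The graph $(X,T)$ is a forest. Its components are the fibres of $p$, and each contains exactly one point of $W$. Collapsing these trees shows that the elements
\[\hat e=\pi(r(e))\,e\,\pi(s(e))^{-1},\qquad e\in S\setminus T,\]
are distinct and freely generate $\CG|_W$. The map $e\mapsto\hat e$ is continuous and $s(\hat e)=p(s(e))$. So it is a local homeomorphism, and its image is open. If $e\in S\cap\CG|_W$, then $e\notin T$ and $\hat e=e$.

Suppose that $S$ is directed, and that distinct $e,f\in S\setminus T$ satisfy $r(\hat e)=r(\hat f)$. Then $r(e)$ and $r(f)$ are joined by a path in $T$ with $n\geq0$ edges and $n+1$ vertices. These edges together with $e$ and $f$ are $n+2$ elements of $S$ whose ranges lie among those vertices. This contradicts the injectivity of $r|_S$.
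\end{proof}

Call a projection in $C^*(\CH)\otimes\K=C^*(\CH\times\CR)$ \emph{diagonalizable} if it is equivalent to $1_O$ for some compact open $O\subseteq\CH^{(0)}\times\N$.

\begin{prop}\label{prop:her}
Let $\CH$ be a Renault--Deaconu groupoid, and let $q_0,q_1,\dots$ be mutually orthogonal diagonalizable projections in $C^*(\CH)\otimes\K$. Then the hereditary subalgebra they generate has a Boolean model.
\end{prop}

\begin{proof}
Choose partial isometries $v_n$ with $v_n^*v_n=q_n$ and $v_nv_n^*=1_{O_n}$. By translating in $\N$, we can arrange that the sets $O_n$ project to disjoint subsets of $\N$. Then $W=\bigcup_nO_n$ is clopen. The formula $a\mapsto\sum_{m,n}v_mav_n^*$, defined on the corners of the projections $q_0+\dots+q_k$, extends to an isomorphism of the hereditary subalgebra onto $C^*((\CH\times\CR)|_W)$. By Lemmas \ref{lem:basis} and \ref{lem:contract}, $(\CH\times\CR)|_W$ is a Renault--Deaconu groupoid. Now apply Proposition \ref{prop:RD}.
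\end{proof}

\section{Purely infinite partial crossed products}\label{sec:pi}

In this section we replace orthogonality by nuclearity for purely infinite algebras. We tensor the action with an action on a graph algebra that has the $K$-theory of $\mathbb C$. The shift of the graph supplies a directed basis, and Kirchberg's theorem shows that the crossed product has not changed.

\begin{lem}\label{lem:global}
Let $\CG$ be an amenable groupoid with a free basis and unit space $X$, and suppose that $C^*(\CG)$ is purely infinite. Then $\CG\cong(\F_\infty\ltimes Z)|_X$ for an amenable, essentially free action of $\F_\infty$ on a Stone space $Z$ in which $X$ is open and meets every orbit. Moreover, every ideal of $C^*(\CG)$ is $C^*(\CG|_U)$ for an invariant open set $U\subseteq X$.
\end{lem}

\begin{proof}
Write $\CG$ as in Lemma \ref{lem:basis}(ii). The graph of each $\rho_t$ is closed, so the globalization $Z$ of this partial action is Hausdorff \cite[Chapter 5]{Exel}. It is covered by the translates of $X$, so it is a second countable Stone space. The algebra $C_0(Z)\rtimes_r\F_\infty$ contains $C^*(\CG)$ as a full hereditary subalgebra, and is therefore nuclear and purely infinite. Hence the action is amenable. Its stabilizers are amenable subgroups of a free group, so they are cyclic.

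Suppose that the action is not essentially free. By Baire's theorem there are a closed invariant set $Y$, an element $t\ne1$ and a nonempty compact open subset $O$ of $Y$ fixed pointwise by $t$. Let $x\in O$. If $ux\in O$, then $t$ and $u^{-1}tu$ both fix $x$, so they commute. Maximal cyclic subgroups of a free group are malnormal, so $u$ belongs to the one containing $t$. In that subgroup $\langle t\rangle$ has finite index. Thus the orbit of $x$ meets $O$ in a finite set, and $1_O(C_0(Y)\rtimes\F_\infty)1_O$ has a nonzero finite-dimensional representation. This contradicts pure infiniteness.

The last claim follows from Theorem \ref{thm:ideals}.
\end{proof}

The block matrix below adapts a device used to realize $K$-groups by graphs; compare \cite{Sz,Ka}. For other amenable actions on Kirchberg algebras with the $K$-theory of $\mathbb C$, see \cite{OzS}.

\begin{lem}\label{lem:graph}
There are an infinite strongly connected graph $\Lambda$, an action of $\F_\infty$ on $\Lambda$ that is free on vertices, and a vertex $v$ such that
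\[K_0(C^*(\Lambda))=\Z[p_v]\cong\Z,\qquad K_1(C^*(\Lambda))=0,\]
and $[p_{tv}]=[p_v]$ for all $t\in\F_\infty$.
\end{lem}

\begin{proof}
Let $\af_0,\af_1,\dots$ be the generators, and let $M$ be the free left $\Z\F_\infty$-module on $\ep_0,\ep_1,\dots$. The elements $t\ep_n$ form a $\Z$-basis of $M$. Define module endomorphisms $d$ and $b$ by
\begin{gather*}
d(\ep_{2n})=\ep_{n+1},\qquad d(\ep_{2n+1})=(\af_n-1)\ep_0,\\
b(\ep_n)=\ep_n+\ep_{n+1}+(1+\af_n+\af_n^{-1})\ep_0.
\end{gather*}
The augmentation ideal is a free left module on the elements $\af_n-1$. Hence $d$ is injective, and its cokernel is the trivial module $\Z$, generated by $\ep_0$. Both $b$ and $b+d$ have nonnegative matrices in the $\Z$-basis. So does the endomorphism
\[N(\xi,\eta)=(2\xi+(b+d)\eta,\ \xi+\eta+b\eta)\]
of $M\oplus M$. Let $\Lambda$ be the graph with vertices $(t\ep_n,0)$ and $(0,t\ep_n)$ determined by $N$. Since $N$ is a module map, left translation extends to an action on $\Lambda$.

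The terms of $b$ give edges from $(0,t\ep_n)$ to $(0,t\ep_{n+1})$, $(0,t\ep_0)$ and $(0,t\af_n^{\pm1}\ep_0)$. There are also edges in both directions between $(t\ep_n,0)$ and $(0,t\ep_n)$. Thus $\Lambda$ is strongly connected. Finally, with $\zeta=\xi+b\eta$,
\[(N-1)(\xi,\eta)=(\zeta+d\eta,\zeta).\]
So $N-1$ is injective, and $(\xi,\eta)\mapsto\xi-\eta$ identifies its cokernel with that of $d$. Take $v=(\ep_0,0)$.
\end{proof}

\begin{lem}\label{lem:product}
Let $\F_\infty$ act on a Stone space $Z$, and let $\Lambda$ be as above. Then
\[(C_0(Z)\otimes C^*(\Lambda))\rtimes_r\F_\infty\cong C^*(\CH)\]
for a Renault--Deaconu groupoid $\CH$ with unit space $\Omega=Z\times\Lambda^\infty$. The isomorphism is the identity on $C_0(\Omega)$.
\end{lem}

\begin{proof}
Let $\sm:\Omega\to\Omega$ be the shift in the second coordinate. It commutes with the diagonal action. The crossed product is the reduced $C^*$-algebra of the semidirect product
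\[\CH=\Gamma(\Omega,\sm)\rtimes\F_\infty=\{(\omega,k-l,t,\omega'):\sm^k(\omega)=t\sm^l(\omega')\}.\]
Since the action on $\Lambda^0$ is free, the action on $\Omega$ is free and has a clopen fundamental domain. So $\Omega\cong Y\times\F_\infty$, where $Y=\Omega/\F_\infty$ is a Stone space, and $\sm$ descends to a local homeomorphism $\bar\sm$ of $Y$. By freeness, the entry $t$ of an element of $\CH$ is determined by the other three. Forgetting it identifies $\CH$ with the product of $\Gamma(Y,\bar\sm)$ and the pair groupoid on $\F_\infty$. Now apply Lemma \ref{lem:basis}(iv).
\end{proof}

\begin{thm}\label{thm:pi}
Let $\rho$ be a semi-saturated partial action of a countable free group $\F$ on a second countable Stone space $X$. If $\CA=C_0(X)\rtimes_\rho\F$ is purely infinite, then $\CA$ has a Boolean model if and only if it is nuclear.
\end{thm}

\begin{proof}
Nuclearity is necessary by Proposition \ref{prop:RD}. Suppose that $\CA$ is nuclear. Take $Z$ from Lemma \ref{lem:global}, and $\Lambda$ and $v$ from Lemma \ref{lem:graph}. Let $\beta$ be the action on the stable Kirchberg algebra $\cD=C^*(\Lambda)$, and put $p=p_v$. For invariant open $U\subseteq Z$, set
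\[\CA(U)=C_0(U)\rtimes_r\F_\infty,\qquad\CC(U)=(C_0(U)\otimes\cD)\rtimes_r\F_\infty.\]
By Theorem \ref{thm:ideals}, these are all the ideals of $\CA(Z)$ and $\CC(Z)$, and $\CC(Z)$ is purely infinite. So is $\CA(Z)$, being stably isomorphic to $\CA$. All these ideals are $C^*$-algebras of amenable groupoids over Stone spaces. Hence they are nuclear, are generated by projections and satisfy the UCT.

For each generator $\af$, the projections $\beta_\af(p)$ and $p$ have the same $K_0$-class, so they are equivalent. As $\cD$ is stable, there is a unitary multiplier $w_\af$ with $w_\af\beta_\af(p)w_\af^*=p$. Since the group is free, these unitaries extend to a cocycle, $w_{tu}=w_t\beta_t(w_u)$. The action $\beta'_t=\operatorname{Ad}w_t\circ\beta_t$ fixes $p$. The cocycle $1\otimes w$ identifies the crossed products of $C_0(Z)\otimes\cD$ formed with $\beta'$ and with $\beta$, and the identification is the identity on $C_0(Z)\otimes\cD$. The map $f\mapsto f\otimes p$ is equivariant for $\beta'$, so it induces a $*$-homomorphism
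\[\phi:\CA(Z)\to\CC(Z)\quad\text{with}\quad\phi(\CA(U))\subseteq\CC(U).\]

By Lemma \ref{lem:graph} and the K\"unneth formula, $C_0(U)\to C_0(U)\otimes\cD$ is an isomorphism in $K$-theory. Its mapping cone therefore has zero $K$-theory, and by \eqref{eq:PV} so does the reduced crossed product of the cone. That crossed product is the mapping cone of $\phi:\CA(U)\to\CC(U)$. Thus $\phi$ satisfies the hypotheses of Theorem \ref{thm:Kir}. Let $\Psi:\CA(Z)\otimes\K\to\CC(Z)\otimes\K$ be the resulting isomorphism.

Partition $X$ into nonempty compact open sets $X_n$, and let $U_n$ be the saturation of $X_n$ in $Z$. The projections
\[q_n=\Psi(1_{X_n}\otimes e_{00})\quad\text{and}\quad1_{X_n}\otimes p\otimes e_{00}\]
are full and properly infinite in $\CC(U_n)\otimes\K$, and they have the same class in $K_0(\CC(U_n))$. So they are equivalent, and $q_n$ is diagonalizable for the groupoid of Lemma \ref{lem:product}. The hereditary subalgebra generated by the $q_n$ is $\Psi(\CA\otimes e_{00})\cong\CA$. It has a Boolean model by Proposition \ref{prop:her}.
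\end{proof}

\begin{ex}
Theorem \ref{thm:pi} fails without semi-saturation. The algebra $\cD=C(\partial\F_2)\rtimes\F_2$ is a Kirchberg algebra \cite{Sp}. By \eqref{eq:K} we have $K_1(\cD)\ne0$, since the characteristic function of $c^{-1}(\af)$ is a cycle. Split $\partial\F_2$ into nonempty clopen sets $Z_1,Z_2$ and put $p_i=1_{Z_i}$. On $(\N\cup\{\infty\})\times\partial\F_2$, define $\rho_t(n,z)=(n,tz)$ whenever $n<\infty$ or the points $z$ and $tz$ lie in the same $Z_i$. This is a partial action, with crossed product
\[\CA=\{f\in C(\N\cup\{\infty\},\cD):f(\infty)\in p_1\cD p_1+p_2\cD p_2\}.\]
As an extension of nuclear purely infinite algebras, $\CA$ is nuclear and purely infinite. For $n\in\N$, let $I_n\cong\cD$ be the direct summand at $n$.

Suppose that $\CA\cong C^*(\CH)$ for a Renault--Deaconu groupoid $\CH$. By Lemma \ref{lem:global}, $I_n=C^*(\CH|_{Y_n})$ for a clopen invariant set $Y_n$. The union of the $Y_n$ is dense, because $\bigoplus_n I_n$ is an essential ideal. A cycle that vanishes over every $Y_n$ is therefore zero. By \eqref{eq:K}, the map $K_1(\CA)\to\prod_nK_1(I_n)$ is injective.

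On the other hand, there are unitaries $u_i\in p_i\cD p_i$ with $[u_1]=-[u_2]\ne0$ in $K_1(\cD)$. The constant function $u_1+u_2$ has class zero in every $K_1(I_n)$. Evaluation at $\infty$ shows that its class in $K_1(\CA)$ is nonzero. So $\CA$ has no Boolean model.
\end{ex}

\section{Minimal partial actions of the free group on the Cantor set}\label{sec:min}

In this section $\rho$ is any partial action of $\F$ on the Cantor set $X$ for which $\CA=C(X)\rtimes_\rho\F$ is simple and nuclear. Thus $\CG=\F\ltimes_\rho X$ is minimal and amenable. For a clopen set $O$, let $[O]$ be the class of $1_O$ in the Murray--von Neumann semigroup of $\CA$, with its algebraic order.

\begin{lem}\label{lem:small}
Let $V\subseteq X$ be nonempty and clopen, and let $n\ge1$.
\begin{enumerate}
\item[(i)] If $Q\subseteq\CG$ is compact open and $r$ maps $Q$ at most $n$-to-one into $V$, then $[s(Q)]\le n[V]$.
\item[(ii)] There is a nonempty clopen set $M$ with $n[M]\le[V]$.
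\item[(iii)] There is a continuous map $\pi:X\to\CG$ with $s(\pi(x))=x$ and $r(\pi(x))\in V$.
\item[(iv)] For every clopen set $O$ there is a $*$-homomorphism $\psi:M_n\to1_O\CA1_O$ such that $1_O-\psi(1)=1_R$ for a clopen set $R$ with $[R]\le[V]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), partition $Q$ into compact open bisections $Q_i$. Then $[s(Q)]\le\sum_i[r(Q_i)]$ and $\sum_i1_{r(Q_i)}\le n1_V$. For (ii), take $n$ points of $V$ in one orbit, and disjoint neighborhoods of them in $V$ that are linked by bisections. Part (iii) follows from minimality and compactness.

For (iv), take $M$ from (ii), and take $\pi$ from (iii) applied to $M$. The map $r\circ\pi:O\to M$ is a local homeomorphism of compact Stone spaces. So $M$ has a finite clopen partition such that the preimage of each part is a finite disjoint union of sheets mapped homeomorphically onto it. For sheets $O',O''$ over one part, the bisections $\pi(O')^{-1}\pi(O'')$ give matrix units. Group the sheets over each part into sets of $n$, and use these matrix units to define $\psi$. Fewer than $n$ sheets remain over each part, so their union $R$ satisfies $[R]\le n[M]\le[V]$.
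\end{proof}

The next proposition is the step that uses the Cayley tree. The use of amenability to select at most two directions in a tree goes back to Adams \cite{Ad}. The conclusion is in the spirit of almost elementariness \cite{MW}.

\begin{prop}\label{prop:cut}
Let $L=L^{-1}$ be a compact open subset of $\CG$ containing $X$, and let $V\subseteq X$ be nonempty and clopen. Then there is a clopen set $D$ with $[D]\le[V]$ such that the subgroupoid $K$ generated by $X$ and
\[L_D=\{g\in L:r(g),s(g)\notin D\}\]
is compact, open and principal.
\end{prop}

\begin{proof}
Regard $\F$ as the vertex set of its Cayley tree, on which it acts from the left. Choose a finite subtree $B$ containing $c(L)$, and a nonempty clopen set $M$ with $2|B|[M]\le[V]$. Take $\pi$ as in Lemma \ref{lem:small}(iii), with ranges in $M$. Choose a finite subtree $T$ containing $c(\pi(X))$, and put
\[F=T^{-1}TT^{-1}T,\qquad N=|F|,\qquad Q=\pi(X)L^N.\]

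Amenability gives approximately invariant continuous families of probability measures on the fibres of $r$. As $X$ is compact and totally disconnected, they can be taken to come from locally constant, compactly supported functions on $\CG$. Pushing forward by $c$, we get a locally constant map $x\mapsto\mu_x$ from $X$ to the probability measures on $\F$ with
\begin{equation}\label{eq:amen}
\|c(k)\mu_{s(k)}-\mu_{r(k)}\|_1<\tfrac13\qquad\text{for all }k\in Q\pi(X)^{-1}.
\end{equation}
Let $q:\F\to T$ be the nearest-point projection, and define
\begin{align*}
J_v&=\{a\in T:\mu_v(q^{-1}(a))>\tfrac13\}\qquad(v\in M),\\
Q'&=\{h\in Q:c(h)B\cap J_{r(h)}\ne\emptyset\},\qquad D=s(Q').
\end{align*}
The set $Q'$ is compact open. Since $|J_v|\le2$, the map $r$ sends $Q'$ at most $2|B|$-to-one into $M$. Hence $[D]\le[V]$ by Lemma \ref{lem:small}(i).

We claim that $c(g)\in F$ whenever $g=g_1\cdots g_n$ with $g_i\in L_D$ and $1\le n\le N$. Put $x=r(g)$, $y=s(g)$ and
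\[h_i=\pi(x)g_1\cdots g_i\quad(0\le i\le n),\qquad k=h_n\pi(y)^{-1}.\]
Write $k=(v,t,w)$. Since $c(h_{i+1})\in c(h_i)B$ and $1\in B$, the set $P=\bigcup_ic(h_i)B$ is a subtree. It meets $T$ at $c(h_0)$, and it meets $tT$ at $c(h_n)=tc(\pi(y))$. The elements $h_i$ and $k^{-1}h_i=\pi(y)g_n^{-1}\cdots g_{i+1}^{-1}$ belong to $Q$. Their common source is outside $D$, so neither belongs to $Q'$. Therefore
\[P\cap J_v=\emptyset\quad\text{and}\quad P\cap tJ_w=\emptyset.\]

Suppose that $T\cap tT=\emptyset$. Let $a\in T$ and $ta'\in tT$ be the endpoints of the shortest path between these subtrees. This path lies in $P$, so $a\notin J_v$ and $a'\notin J_w$. If a vertex does not project to $a$ in $T$, then it projects to $ta'$ in $tT$. Thus $\F=q^{-1}(a)\cup tq^{-1}(a')$, and \eqref{eq:amen} gives
\[1\le\mu_v(q^{-1}(a))+\mu_v(tq^{-1}(a'))<\tfrac13+\mu_w(q^{-1}(a'))+\tfrac13\le1.\]
This is absurd. Hence $t\in TT^{-1}$ and $c(g)=c(\pi(x))^{-1}tc(\pi(y))\in F$, as claimed.

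Now take a product of $N$ elements of $L_D$. Its $N+1$ initial products, including the empty one, have the same range and have labels in $F$. Two of them coincide, so the product can be shortened. It follows that $K=X\cup L_D^N$, which is compact and open. Its isotropy groups are finite and embed in $\F$, so they are trivial.
\end{proof}

The passage from towers to order zero maps below follows the pattern of \cite{Ke,MW}.

\begin{prop}\label{prop:reg}
The algebra $\CA$ is $\CZ$-stable. If it has a tracial state, it has real rank zero.
\end{prop}

\begin{proof}
We verify the condition in Theorem \ref{thm:class}(i). We may assume that $a=1_V$ with $V$ nonempty and clopen, and that $F$ consists of characteristic functions of compact open bisections. Let $L=L^{-1}$ be a compact open set containing these bisections and $X$. Fix $m>1/\ep$, and let $\ell$ bound the cardinality of the fibres of $r$ on $L^m$. Choose a nonempty clopen set $V'$ with $(\ell+1)[V']\le[V]$. Take $D$ and $K$ from Proposition \ref{prop:cut}, applied to $L$ and $V'$. Put
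\[D_k=s(DL^k),\qquad h=\frac1m\sum_{k=1}^m1_{X\setminus D_k}.\]
Then $[D_m]\le\ell[D]\le\ell[V']$. We have $|h(r(g))-h(s(g))|\le1/m$ for $g\in L$, so $\|[h,u]\|\le1/m$ for $u\in F$. Since $h$ vanishes on $D_1$, each $uh$ is a locally constant function supported in $K$.

A compact principal groupoid is a finite disjoint union of clopen towers. After refining their bases, we find a finite-dimensional subalgebra $\CC=\bigoplus_jM_{k_j}$ of $\CA$ that contains $1$, $h$ and all $uh$, and whose matrix units $e^j_{ii'}$ are characteristic functions of compact open bisections. Write $e^j_{11}=1_{O_j}$. By Lemma \ref{lem:small}(ii),(iv), there are $*$-homomorphisms $\psi_j:M_n\to1_{O_j}\CA1_{O_j}$ whose remainders $R_j$ satisfy $\sum_jk_j[R_j]\le[V']$. Then
\[\psi(z)=\sum_{j,i}e^j_{i1}\psi_j(z)e^j_{1i}\]
defines a $*$-homomorphism whose range commutes with $\CC$, and $1-\psi(1)=1_R$ with $[R]\le[V']$. So $\varphi(z)=h\psi(z)$ is completely positive, contractive and of order zero. For $u\in F$ we have $u\varphi(z)=\psi(z)uh$ and $\varphi(z)u=\psi(z)hu$. Hence $\|[\varphi(z),u]\|\le\|z\|/m$. Finally, $1-\varphi(1)$ is a function supported in $D_m\cup R$, and $[D_m\cup R]\le[V]$. Thus $\CA$ is $\CZ$-stable.

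Let $\tau$ be a tracial state and $U\subseteq\CG\setminus X$ a compact open bisection. Apply Proposition \ref{prop:cut} with $L\supseteq U$ and $n[V]\le[X]$. The set $U\cap K$ contains no isotropy. It is therefore a finite disjoint union of compact open bisections with disjoint range and source, and $\tau(1_{U\cap K})=0$. Every element of $U\setminus K$ has its range or its source in $D$. Thus $|\tau(1_U)|\le2\tau(1_D)\le2/n$ for all $n$, so $\tau(1_U)=0$.

Every tracial state therefore factors through the conditional expectation onto $C(X)$. Hence the functions $\tau\mapsto\tau(1_O)$, for $O$ clopen, span a dense subspace of $\operatorname{Aff}T(\CA)$. The projections $\psi(e_{11})$ from Lemma \ref{lem:small}(iv), with $V$ small, show that $\tau\mapsto\tau(1_O)/n$ lies in the closure of the image of $K_0(\CA)$. So this image is dense, and Theorem \ref{thm:class}(ii) gives real rank zero.
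\end{proof}

\section{Simple partial crossed products}\label{sec:simple}

We now decide which simple partial crossed products have Boolean models. We first need two facts about $K$-theory. One holds for all amenable partial actions, and the other is special to Renault--Deaconu groupoids.

\begin{lem}\label{lem:free}
If $\CA=C_0(X)\rtimes_\rho\F$ is nuclear, then $K_1(\CA)$ is free abelian.
\end{lem}

\begin{proof}
Let $\CG=\F\ltimes_\rho X$ and let $\CH$ be its skew product by $c$. The unit space of $\CH$ is $X\times\F$, and there is an arrow from $(s(g),tc(g))$ to $(r(g),t)$ for each $g\in\CG$ and $t\in\F$. The group acts on $\CH$ by left translation of $t$, and $\CH\rtimes\F$ is the product of $\CG$ and the pair groupoid on $\F$. So $\CA$ is stably isomorphic to $C^*(\CH)\rtimes_r\F$.

Enumerate $\F$ as $t_1,t_2,\dots$. Let $O_n$ be the saturation of $X\times\{t_1,\dots,t_n\}$, and put $I_n=C^*(\CH|_{O_n})$, with $I_0=0$. The set $Y_n=(X\times\{t_n\})\setminus O_{n-1}$ is open in $O_n\setminus O_{n-1}$ and meets every orbit there. The reduction of $\CH$ to $Y_n$ consists of units, since $c^{-1}(1)=X$. So $I_n/I_{n-1}$ is stably isomorphic to $C_0(Y_n)$, which has zero $K_1$ and free $K_0$. By induction, $K_1(I_n)=0$, and $K_0(I_n)$ is the direct sum of $K_0(I_{n-1})$ and a free abelian group. In the limit, $C^*(\CH)$ has zero $K_1$ and free $K_0$. By \eqref{eq:PV}, $K_1(\CA)$ embeds in a free abelian group.
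\end{proof}

\begin{lem}\label{lem:obst}
If $\CA=C^*(\Gamma(Y,\sm))$ is simple and has no infinite projection, then $K_0(\CA)$ is torsion-free and $K_1(\CA)$ is $0$ or $\Z$.
\end{lem}

\begin{proof}
Identify the directed basis with the domain $U$ of $\sm$, so that $\partial f=f-\sm_*f$. Let $f$ be a cycle with coefficients in $\Z$ or $\Z/p$, and let $C\subseteq U$ be its support. From $f=\sm_*f$ we get $C\subseteq\sm(C)$. Choose a compact open set $C'\subseteq C$ that $\sm$ maps homeomorphically onto $\sm(C)$. Then $1_{\sm(C)}$ is equivalent to its subprojection $1_{C'}$, so $C'=C=\sm(C)$. Hence $\sm$ restricts to a homeomorphism of $C$, and $f\circ\sm=f$ on $C$. It follows that, for $k\ne0$, the map $\sm$ permutes $f^{-1}(k)$, and the characteristic function of this set is an integral cycle. In particular, every cycle modulo $p$ lifts to an integral cycle.

Suppose that $pg=\partial f$ with $f$ and $g$ integer-valued. Choose an integral cycle $f_0$ congruent to $f$ modulo $p$. Then $g=\partial((f-f_0)/p)$. So $\coker\partial$ is torsion-free.

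By minimality, there cannot be two disjoint nonempty open subsets of $U$ that are each mapped into themselves by $\sm$. Hence an integral cycle takes at most one nonzero value, and is a multiple of a cycle $1_C$. If $1_C$ and $1_{C''}$ are nonzero cycles, the same fact applied to $1_C+2\cdot1_{C''}$ gives $C=C''$. So $\ker\partial$ is $0$ or $\Z$. Now use \eqref{eq:K}.
\end{proof}

\begin{thm}\label{thm:simple}
Let $\rho$ be any partial action of a countable free group $\F$ on a second countable Stone space $X$, and suppose that $\CA=C_0(X)\rtimes_\rho\F$ is simple. The following are equivalent.
\begin{enumerate}
\item $\CA$ has a Boolean model.
\item $\CA$ is nuclear and, if $X$ carries a nonzero invariant Radon measure, then $K_0(\CA)$ is torsion-free and $K_1(\CA)$ is $0$ or $\Z$.
\item $\CA$ is an AF algebra, or is stably isomorphic to a Cantor minimal crossed product, or is a UCT Kirchberg algebra with free $K_1$.
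\end{enumerate}
\end{thm}

\begin{proof}
Fix a nonempty compact open set $W\subseteq X$. The corner $\CA_W=1_W\CA1_W$ is stably isomorphic to $\CA$. By minimality, restriction is a bijection from the invariant Radon measures on $X$ to the finite invariant measures on $W$. So $X$ carries a nonzero invariant Radon measure if and only if $\CA_W$ has a tracial state.

(1)$\Rightarrow$(2). By Proposition \ref{prop:RD}, $\CA$ is nuclear and is the algebra of a Renault--Deaconu groupoid. A tracial state on $\CA_W$ is faithful, so if one exists then $\CA$ has no infinite projection. Apply Lemma \ref{lem:obst}.

(2)$\Rightarrow$(3). The groupoid is amenable, minimal and effective, and $\CA$ satisfies the UCT. If $X$ has an isolated point, then $X$ is one discrete orbit with trivial isotropy. In that case $\CA$ is the algebra of compact operators on $\ell^2(X)$, which is AF.

Otherwise $W$ is a Cantor set, and Proposition \ref{prop:reg} applies to $\CA_W$, which is the crossed product by the restriction of $\rho$ to $W$. If $\CA_W$ has no tracial state, it is purely infinite. Then $\CA$ is a Kirchberg algebra, and $K_1(\CA)$ is free by Lemma \ref{lem:free}.

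Suppose that $\CA_W$ has a tracial state. It then has real rank zero and stable rank one, so $K_0(\CA_W)$ is a simple ordered group with Riesz interpolation. This group is weakly unperforated and torsion-free, hence unperforated. It is thus a simple dimension group, and it is not $\Z$ by Lemma \ref{lem:small}(ii). If $K_1(\CA_W)=0$, then $\CA_W$ has the invariant of an infinite-dimensional simple AF algebra. If $K_1(\CA_W)=\Z$, it has the invariant of a Cantor minimal crossed product. Theorem \ref{thm:class}(iii) gives (3).

(3)$\Rightarrow$(1). By Theorem \ref{thm:graphs} and the last paragraph of Section \ref{sec:prelim}, there are a Renault--Deaconu groupoid $\CH$ and an isomorphism $\Psi:\CA\otimes\K\to C^*(\CH)\otimes\K$ such that every projection in $C^*(\CH)\otimes\K$ is diagonalizable. In all three cases $\CA$ has real rank zero. So it contains mutually orthogonal projections $p_n$ whose partial sums form an approximate unit. Apply Proposition \ref{prop:her} to the projections $\Psi(p_n\otimes e_{00})$.
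\end{proof}

\begin{cor}\label{cor:list}
The simple separable $C^*$-algebras of generalized Boolean dynamical systems are, up to isomorphism, exactly the following:
\begin{enumerate}
\item[(i)] the simple separable AF algebras;
\item[(ii)] the algebras stably isomorphic to a Cantor minimal crossed product;
\item[(iii)] the UCT Kirchberg algebras with free $K_1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:RD} and Lemma \ref{lem:basis}, Theorem \ref{thm:simple} applies to every simple separable algebra with a Boolean model. Conversely, the proof of (3)$\Rightarrow$(1) did not use the partial action.
\end{proof}

\section{Semi-saturated actions and the infinite dihedral group}\label{sec:dih}

For semi-saturated actions, the $K$-theoretic condition in Theorem \ref{thm:simple} has a dynamical meaning, which we describe in this section. Write $\Dih=\langle\iota,\kappa:\iota^2=\kappa^2=1\rangle$. We call an action of $\Dih$ on the Cantor set \emph{non-orientable} if it is free and $\kappa\iota$ is a minimal homeomorphism. That such actions produce torsion is known \cite{Th,OS}; we include the short argument. For a compact open set $S$ of arrows, put $\deg_S=(r_*+s_*)1_S$.

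\begin{lem}\label{lem:deg}
Let $\CG$ be a groupoid over the Cantor set with $C^*(\CG)$ simple and nuclear, and let $m$ be an invariant probability measure. If $S_0$ is a compact open subset of a free basis, then $\int\deg_{S_0}\,dm\le2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basis}(ii), Proposition \ref{prop:cut} applies to $L=S_0\cup S_0^{-1}\cup\CG^{(0)}$. We may take $m(D)$ as small as we wish. Since $K$ is principal and the basis is free, the edges of $S_1=S_0\cap K$ form a finite forest on each $K$-orbit. The average degree in a finite forest is less than $2$, so invariance gives $\int\deg_{S_1}\,dm\le2$. Each edge of $S_0\setminus S_1$ has an endpoint in $D$. These edges therefore add at most $2\|\deg_{S_0}\|_\infty m(D)$ to the integral.
\end{proof}

\begin{thm}\label{thm:dih}
Let $\rho$ be semi-saturated, and suppose that $\CA=C_0(X)\rtimes_\rho\F$ is simple and nuclear. Then $\CA$ fails to have a Boolean model if and only if it is stably isomorphic to $C(Z)\rtimes\Dih$ for a non-orientable action. Every such $C(Z)\rtimes\Dih$ is itself a simple nuclear crossed product by a semi-saturated partial action of $\F_2$ with clopen domains.
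\end{thm}

\begin{proof}
Suppose that $\CA$ has no Boolean model. Put $\CG=\F\ltimes_\rho X$ and $S=c^{-1}(\CL)$. By Theorem \ref{thm:simple} and its proof, $X$ has no isolated points and carries a nonzero invariant Radon measure, which has full support. Moreover, $\ker\partial\ne0$ or $\coker\partial$ has torsion. In both cases there is a nonzero cycle with coefficients in $\Z$ or in some $\Z/p$. Indeed, if $pg=\partial f$ and $g$ is not in the image of $\partial$, then $f$ is a nonzero cycle modulo $p$.

Let $S_0$ be the support of this cycle and put $W=r(S_0)\cup s(S_0)$. The support of a cycle has no vertex of degree one, so $\deg_{S_0}\ge2$ on $W$. By Lemma \ref{lem:contract}, $S_0$ lies in a free basis $S'$ of $\CG|_W$. By Lemma \ref{lem:deg}, $\deg_{S_1}=2$ on $W$ for every compact open $S_1$ with $S_0\subseteq S_1\subseteq S'$. Hence $S'=S_0$. Each orbit of $\CG|_W$ is now an infinite connected $2$-regular graph, that is, a bi-infinite line.

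Let $Z=S_0\sqcup S_0^{-1}$. For $e\in Z$, put $\iota e=e^{-1}$, and let $\kappa e$ be the other element of $Z$ with source $s(e)$. This defines a continuous action of $\Dih$, which is free and transitive on the oriented edges of each line. So $\Dih\ltimes Z$ is the pullback of $\CG|_W$ along the two-sheeted covering $s:Z\to W$. Consequently
\[C(Z)\rtimes\Dih\cong M_2(1_W\CA1_W),\]
and the action is minimal. If $\kappa\iota$ had a minimal set $Z_1\ne Z$, then $Z=Z_1\sqcup\iota Z_1$. The algebra $\CA$ would be stably isomorphic to $C(Z_1)\rtimes\Z$ and would have a Boolean model. So the action is non-orientable.

Conversely, take a non-orientable action on $Z$. Its crossed product is simple and nuclear and has a tracial state. Choose clopen sets $P,Q$ with $Z=P\sqcup\iota P=Q\sqcup\kappa Q$. Since the action is free,
\[S=\{(\iota z,\iota,z):z\in P\}\cup\{(\kappa z,\kappa,z):z\in Q\}\]
is a free basis of $\Dih\ltimes Z$, with $\deg_S=2$. It is the union of two compact open bisections. As in Lemma \ref{lem:basis}(ii), this gives the last assertion of the theorem.

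The function $\partial1_S$ has even values. If $\coker\partial$ were torsion-free, we would have $\partial1_S=2\partial f$ for some $f$. Then $1_S-2f$ is a cycle that vanishes nowhere. Reverse the edges on which it is negative. Each vertex now has one incoming and one outgoing edge. Let $O$ be the clopen set of points $z$ whose outgoing edge leads to $\iota z$. Then $\iota O=Z\setminus O=\kappa O$. So $O$ is a nonempty proper clopen set invariant under $\kappa\iota$, a contradiction. Hence $K_0(C(Z)\rtimes\Dih)$ has torsion. By Proposition \ref{prop:RD} and Lemma \ref{lem:obst}, no algebra stably isomorphic to $C(Z)\rtimes\Dih$ has a Boolean model.
\end{proof}

\begin{ex}
Non-orientable actions exist. We use a variant of the paperfolding word; compare \cite{BBCF}. For $k\ge1$, let $x_k$ be the block $12$ if the odd part of $k$ is $1$ modulo $4$, and the block $21$ otherwise. Let $Z\subseteq\{0,1,2\}^{\Z}$ be the subshift whose words are the factors of $0x_10x_20x_3\cdots$. This is a Toeplitz word, so the shift on $Z$ is minimal. For $0<j<2^n$, the block $x_{2^n+j}$ is the reverse of $x_{2^n-j}$. So the language is closed under reversal, and $(\iota z)_n=z_{-n}$ and $(\kappa z)_n=z_{1-n}$ define an action of $\Dih$ on $Z$.

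A point fixed by a reflection would give arbitrarily long palindromes. A long palindrome must be centered at a letter $0$, so it exchanges blocks of odd index with blocks of even index. The blocks of odd index alternate. Hence a long run of the blocks $x_{2i}=x_i$ would alternate too, contradicting $x_i\ne x_{i+2}$ for odd $i$. So no reflection has a fixed point. In particular $\iota z$ is never a shift of $z$, so $Z$ is not a finite orbit. Thus $Z$ is a Cantor set and the action is non-orientable.
\end{ex}

\end{document}
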